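\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Ban}{\mathbf{Ban}}
\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\Mop}{\mathbf{Meas}^{\mathrm{op}}}
\newcommand{\Memb}{\mathbf{Meas}_{\mathrm{emb}}}
\newcommand{\Bemb}{\mathscr{B}_{\mathrm{emb}}}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\demph}[1]{\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{A short derivation of the universal properties\\ of the Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leinster characterized the space $L^p[0,1]$, and the functor $L^p$ on
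finite measure spaces, as initial objects. We prove both theorems, in full
generality, by one short method. An elementary lemma on cyclic vectors
reduces initiality to a single inequality between the norms of two finite
sums. That inequality is proved by repeatedly cutting the underlying space
in two. The argument needs no colimits, intermediate universal properties,
adjoint functors or Beck--Chevalley condition.
\end{abstract}

\section{Introduction}

The Lebesgue spaces are normally introduced by constructing them.
Leinster~\cite{Lei} showed that they can also be singled out by universal
properties, and that the integral then appears as the only map of a certain
type. The axioms involved are few and simple, and one would like a proof to
match. This note supplies one.

Recall that an object of a category is \demph{initial} when it has one and
only one map to every object. The first theorem concerns the category
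$\cat{A}^p$ of Banach spaces $V$ carrying a vector $v$ in the unit ball and
a contraction $\delta \colon V \oplus_p V \to V$ with $\delta(v,v) = v$. An
example is $L^p[0,1]$, with the constant function $I = 1$ and the operation
$\gamma$ that places two functions side by side.

\begin{thma}[{\cite[Theorem 2.1]{Lei}}]
For $1 \leq p < \infty$, the triple $(L^p[0,1], I, \gamma)$ is initial in
$\cat{A}^p$.
\end{thma}

The second concerns functors $F$ from finite measure spaces to Banach
spaces, with a chosen vector $v_X \in F(X)$ for each $X$, subject to axioms
listed in Section~\ref{sec:B}. They form a category $\Bemb^p$ when $F$ is
defined on embeddings, and a category $\cat{B}^p$ when $F$ is defined on
all measure-preserving partial maps.

\begin{thmb}[{\cite[Theorem 3.7]{Lei}}]
For $1 \leq p \leq \infty$, the pair $(L^p, I)$ is initial in both
$\Bemb^p$ and $\cat{B}^p$.
\end{thmb}

Why are these theorems true?

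In each case, an object has distinguished vectors and operators, which obey
some equations and some inequalities. Two things are special about $L^p$:
its distinguished vectors generate it, and its inequalities are equalities.
Now take a formal linear expression in the vectors and operators, and
evaluate it both in $L^p$ and in some other object. The equations split the
expression into two shorter ones, in the same way in both objects. The
inequalities then show, by induction, that \emph{the norm is largest in
$L^p$}.

Once this is known, we send the value of each expression in $L^p$ to its
value in the other object. The estimate makes this rule well defined and
contractive. It is linear and preserves the structure because expressions
can be added and operators can be applied to them.

The saving comes from proving the estimate before defining the map. In
\cite{Lei}, Theorem~B is reached through four lemmas and two intermediate
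initiality theorems, for vector spaces and for normed spaces, followed by a
completion adjunction. The map is defined by a formula involving the fibres
of a simple function. Its linearity, its naturality for embeddings, its
naturality for measure-preserving maps (through a Beck--Chevalley
condition) and its contractivity are then established one at a time. Here
one estimate yields all four. For Theorem~A the saving is smaller but of
the same kind. One induction replaces three (for uniqueness, construction
and compatibility), and the colimit and the diagram chase disappear.

Section~\ref{sec:lemma} reduces the existence of a unique map to the
estimate. Section~\ref{sec:A} proves the estimate for $[0,1]$, and
Section~\ref{sec:B}, which is independent of it, does so for finite measure
spaces.

\paragraph{Related work}
Theorems~A and~B, the categories in them, and the consequences and variants
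recorded below are all due to Leinster~\cite{Lei}. The case $p = 1$ of
Theorem~A was announced in~\cite{LeiTalk}. Besides his direct proof of
Theorem~A, he gives one using Ad\'amek's theorem on initial algebras
\cite[Remark~2.12]{Lei}. Both rest on halving the interval, as ours does.
Jacques, Medwed and Zanello~\cite{JMZ} extend Theorem~B to Bochner spaces
for $p < \infty$. They omit the vector space stage, but keep four
preparatory lemmas, the normed stage and the adjunction. For other
treatments of integration by universal properties, see B\"orger~\cite{Bor}
and Rodrigues~\cite{Rod}.

The ideas in Lemma~\ref{lemma:cyclic} are classical. Defining a linear map
on a spanning family by means of a norm inequality is the device used in
the moment problem of Riesz, Helly and Hahn; see \cite[Chapter~IV]{Ban}.
The proof that this map intertwines two actions is the one used for the
uniqueness of the Gelfand--Naimark--Segal representation. What is offered
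here is the reduction of both theorems to this one lemma, with generators
indexed by the arrows of a category, and the inductions that verify its
hypothesis.

\paragraph{Conventions}
The scalar field $\F$ may be $\mathbb{R}$ or $\mathbb{C}$. A
\demph{contraction} is a linear map of norm at most $1$, and $\Ban$ denotes
the category of Banach spaces and contractions. Beyond the fact that the
$L^p$ spaces are Banach spaces, we use two textbook facts, both also used
in~\cite{Lei}. For a finite measure space $X$ and $1 \leq p \leq \infty$,
the simple functions are dense in $L^p(X)$ \cite[Proposition~6.7 and
Theorem~6.8]{Fol}. For $p < \infty$, the indicator functions of dyadic
intervals span a dense subspace of $L^p[0,1]$.

\section{Maps of pointed functors}
\label{sec:lemma}

Let $\cat{C}$ be any category. A \demph{pointed functor} $(F,v)$ on
$\cat{C}$ is a functor $F \colon \cat{C} \to \Ban$ together with a vector
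$v_X \in F(X)$ for each object $X$. No compatibility between these vectors
is required. A \demph{map} $(L,e) \to (F,v)$ of pointed functors is a
natural transformation $\theta \colon L \to F$ with $\theta_X(e_X) = v_X$
for all $X$.

Each arrow $\alpha \colon Y \to X$ of $\cat{C}$ determines a vector
\[
v_\alpha = (F\alpha)(v_Y) \in F(X).
\]
By functoriality, $v_{\mathrm{id}_X} = v_X$ and $(F\beta)(v_\alpha) =
v_{\beta\alpha}$. Call $(F,v)$ \demph{cyclic} if for every $X$, the vectors
$v_\alpha$ with $\alpha$ an arrow into $X$ span a dense subspace of $F(X)$.

\begin{lemma}
\label{lemma:cyclic}
Let $(L,e)$ and $(F,v)$ be pointed functors on $\cat{C}$, with $(L,e)$
cyclic. Suppose that
\begin{equation}
\label{eq:dom}
\Bigl\| \sum_{r=1}^n c_r v_{\alpha_r} \Bigr\|
\leq
\Bigl\| \sum_{r=1}^n c_r e_{\alpha_r} \Bigr\|
\end{equation}
for all scalars $c_1, \ldots, c_n$ and all arrows $\alpha_1, \ldots,
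\alpha_n$ with a common codomain. Then there is exactly one map $(L,e) \to
(F,v)$.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} By naturality, any map sends $e_\alpha$ to $v_\alpha$
for every $\alpha$. Since $(L,e)$ is cyclic, this determines it.

\emph{Existence.} Fix $X$, and consider the rule $\sum c_r e_{\alpha_r}
\mapsto \sum c_r v_{\alpha_r}$ for arrows $\alpha_r$ into $X$. It is well
defined, by~\eqref{eq:dom} applied to the difference of two sums
representing the same vector. It is evidently linear, and it is a
contraction by~\eqref{eq:dom}. Its domain is dense and $F(X)$ is complete,
so it extends to a contraction $\theta_X \colon L(X) \to F(X)$. Taking
$\alpha = \mathrm{id}_X$ gives $\theta_X(e_X) = v_X$. For any arrow $\beta
\colon X \to X'$, the contractions $\theta_{X'} \circ L\beta$ and $F\beta
\circ \theta_X$ both send each $e_\alpha$ to $v_{\beta\alpha}$, so they are
equal.
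\end{proof}

\section{Integration on the unit interval}
\label{sec:A}

Fix $p \in [1,\infty)$. For a Banach space $V$, write $V \oplus_p V$ for $V
\oplus V$ with the norm
\[
\|(x,y)\| = \bigl( \tfrac12 \|x\|^p + \tfrac12 \|y\|^p \bigr)^{1/p}.
\]
An object $(V,v,\delta)$ of $\cat{A}^p$ consists of a Banach space $V$, a
vector $v$ with $\|v\| \leq 1$, and a contraction $\delta \colon V \oplus_p
V \to V$ with $\delta(v,v) = v$. A map $(V',v',\delta') \to (V,v,\delta)$
is a contraction $\theta \colon V' \to V$ with $\theta(v') = v$ and $\theta
\circ \delta' = \delta \circ (\theta \oplus \theta)$.

Let $I \in L^p[0,1]$ be the constant function $1$. For $f, g \in L^p[0,1]$,
let $\gamma(f,g)$ be the function whose value at $t$ is $f(2t)$ for $t <
1/2$ and $g(2t-1)$ for $t > 1/2$. Then $\|I\| = 1$, the map $\gamma$ is an
isometry, and $\gamma(I,I) = I$. So $(L^p[0,1], I, \gamma)$ lies in
$\cat{A}^p$.

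\begin{thm}[Universal property of {$L^p[0,1]$}]
\label{thm:A}
For $1 \leq p < \infty$, the triple $(L^p[0,1], I, \gamma)$ is initial in
$\cat{A}^p$.
\end{thm}

\begin{proof}
\emph{Generators.} Let $\cat{C}$ be the free monoid on two letters $a$ and
$b$, viewed as a category with one object. Any $(V,v,\delta) \in \cat{A}^p$
becomes a pointed functor on $\cat{C}$ if we let the letters act by
\[
ax = \delta(x,0), \qquad bx = \delta(0,x).
\]
Since $\delta(x,y) = ax + by$, the maps in $\cat{A}^p$ are exactly the maps
of pointed functors. In $L^p[0,1]$, applying the words of length $n$ to $I$
gives the indicator functions of the dyadic intervals of length $2^{-n}$.
Hence $L^p[0,1]$ is cyclic.

\emph{The estimate.} By Lemma~\ref{lemma:cyclic}, it remains to show that
\[
\|Pv\| \leq \|PI\|
\]
for each $(V,v,\delta) \in \cat{A}^p$ and each polynomial $P$ in the
noncommuting variables $a$ and $b$. We use induction on the degree. For
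constant $P$, the inequality holds because $\|v\| \leq 1 = \|I\|$.
Otherwise, write $P = c + aQ + bR$, where $c \in \F$ and $Q$ and $R$ have
lower degree than $P$. Since $v = \delta(v,v)$ and $I = \gamma(I,I)$,
\[
Pv = \delta\bigl( (c+Q)v,\, (c+R)v \bigr),
\qquad
PI = \gamma\bigl( (c+Q)I,\, (c+R)I \bigr).
\]
Now $\delta$ is a contraction, the inductive hypothesis applies to $c+Q$
and $c+R$, and $\gamma$ is an isometry. Therefore
\[
\|Pv\|
\leq \bigl\| \bigl( (c+Q)v,\, (c+R)v \bigr) \bigr\|
\leq \bigl\| \bigl( (c+Q)I,\, (c+R)I \bigr) \bigr\|
= \|PI\|.
\qedhere
\]
\end{proof}

To recover the integral, take $p = 1$ and the object $(\F, 1, m)$, where
$m(x,y) = (x+y)/2$. Both letters act on $\F$ as multiplication by $1/2$. So
the unique map $L^1[0,1] \to \F$ sends the indicator function of each
dyadic interval to its length, and is therefore $\int_0^1$.

\begin{remark}
The proof shows that every cyclic object with $\|v\| = 1$ and $\delta$ an
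isometry is initial. It also works for $p = \infty$, with the maximum norm
on $V \oplus V$. Consider $C(\{0,1\}^{\mathbb{N}})$, with the constant
function $1$ and the isometry that places two functions on the two halves
of Cantor space. Here the words produce the indicator functions of cylinder
sets, whose span is dense by uniform continuity. So this object is initial
in $\cat{A}^\infty$, which is \cite[Proposition~2.6]{Lei}.
\end{remark}

\section{Integration on a finite measure space}
\label{sec:B}

From now on, every measure space $X$ has finite total measure $\mu_X(X)$,
and measurable subsets carry the restricted $\sigma$-algebra and measure.
We first recall the definitions of \cite[Section~3]{Lei}.

An \demph{embedding} $i \colon Y \to X$ is an isomorphism of the measure
space $Y$ onto a measurable subset of $X$. Embeddings are the arrows of a
category $\Memb$. Two embeddings into $X$ are \demph{complementary} when
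their images are disjoint and cover $X$.

A \demph{measure-preserving partial map} from $X$ to $Y$ is a pair $(A,s)$,
with $A \subseteq X$ measurable and $s \colon A \to Y$ measure-preserving.
Under composition of partial functions, these are the arrows of a category
$\Meas$. We work in $\Mop$, where $(A,s)$ is an arrow $Y \to X$. An
embedding $i \colon Y \to X$ is identified with the arrow $(iY, i^{-1})$,
which makes $\Memb$ a subcategory of $\Mop$. A measure-preserving map $s
\colon X \to Y$ is identified with the arrow $(X,s)$. Thus a general arrow
$(A,s) \colon Y \to X$ of $\Mop$ is the arrow $Y \to A$ given by $s$,
followed by the inclusion $A \incl X$.

Fix $p \in [1,\infty]$. For $\xi, \eta \geq 0$, put $N_p(\xi,\eta) = (\xi^p
+ \eta^p)^{1/p}$ if $p < \infty$, and $N_\infty(\xi,\eta) =
\max\{\xi,\eta\}$. This function is nondecreasing in each variable. Read
$\xi^{1/\infty}$ as $0$ if $\xi = 0$ and as $1$ if $\xi > 0$. Consider the
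following conditions on a pointed functor $(F,v)$, where $i \colon Y \to X$
and $j \colon Z \to X$ range over all complementary pairs of embeddings:
\begin{itemize}
\item[\textbf{(I)}]
$v_X = (Fi)(v_Y) + (Fj)(v_Z)$;
\item[\textbf{(II)}]
$(Fs)(v_{X'}) = v_X$ whenever $s \colon X \to X'$ is measure-preserving;
\item[\textbf{(III)}]
$\|v_X\| \leq \mu_X(X)^{1/p}$ for every $X$;
\item[\textbf{(IV)}]
$\|(Fi)(y) + (Fj)(z)\| \leq N_p(\|y\|, \|z\|)$ whenever $y \in F(Y)$ and $z
\in F(Z)$.
\end{itemize}
The objects of $\Bemb^p$ are the pointed functors on $\Memb$ satisfying
(I), (III) and~(IV). The objects of $\cat{B}^p$ are the pointed functors on
$\Mop$ satisfying all four conditions. In both categories, the maps are the
maps of pointed functors.

The functor $L^p$ acts on an arrow $(A,s)$ by composing with $s$ and then
extending by zero. Let $I_X \in L^p(X)$ be the constant function $1$. Then
$(L^p, I)$ satisfies (I)--(IV), with \emph{equality} in (III) and~(IV). It
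is therefore an object of $\cat{B}^p$ and, by restriction, of $\Bemb^p$.

\begin{thm}[Universal property of the functor $L^p$]
\label{thm:B}
For $1 \leq p \leq \infty$, the pair $(L^p, I)$ is initial in both
$\Bemb^p$ and $\cat{B}^p$.
\end{thm}

\begin{proof}
Let $(F,v)$ be an object of either category. For measurable $A \subseteq
X$, write $v^X_A \in F(X)$ for the image of $v_A$ under $F(A \incl X)$. In
particular, $I^X_A$ is the indicator function of $A$, so $(L^p, I)$ is
cyclic.

\emph{Generators.} Let $\alpha$ be an arrow into $X$. In the case of
$\cat{B}^p$, we have $\alpha = (A,s)$, and (II) gives $v_\alpha = v^X_A$.
In the case of $\Bemb^p$, let $A$ be the image of $\alpha$. Both $\alpha$
and $A \incl X$ are complementary to $X \setminus A \incl X$, so (I) gives
$v_\alpha = v_X - v^X_{X \setminus A} = v^X_A$. In either case, $I_\alpha =
I^X_A$ for the same set $A$.

\emph{The estimate.} By Lemma~\ref{lemma:cyclic}, it is now enough to show
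that $\|x\| \leq \|f\|$ whenever
\[
x = c_0 v_X + \sum_{r=1}^n c_r v^X_{A_r},
\qquad
f = c_0 I_X + \sum_{r=1}^n c_r I^X_{A_r},
\]
for scalars $c_r$ and measurable sets $A_r \subseteq X$, not necessarily
disjoint. We use induction on $n$, for all $X$ at once. The case $n = 0$
is~(III).

For $n \geq 1$, cut $X$ along the last set: put $Y = A_n$ and $Z = X
\setminus A_n$, with inclusions $i$ and $j$ into $X$. For any measurable $A
\subseteq X$, apply (I) to the partition of $A$ into $A \cap Y$ and $A \cap
Z$, and map the result into $F(X)$. By functoriality, this gives
\[
v^X_A = (Fi)\bigl(v^Y_{A \cap Y}\bigr) + (Fj)\bigl(v^Z_{A \cap Z}\bigr).
\]
Use this for $A = X, A_1, \ldots, A_{n-1}$, and note that $v^X_{A_n} =
(Fi)(v_Y)$ by definition. We obtain $x = (Fi)(y) + (Fj)(z)$, where
\[
y = (c_0 + c_n) v_Y + \sum_{r=1}^{n-1} c_r v^Y_{A_r \cap Y},
\qquad
z = c_0 v_Z + \sum_{r=1}^{n-1} c_r v^Z_{A_r \cap Z}.
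\]
The restrictions $f|_Y$ and $f|_Z$ are given by the same two formulas with
$I$ in place of $v$. Each formula involves only $n-1$ sets. Hence, by (IV)
and the inductive hypothesis,
\[
\|x\|
\leq N_p\bigl( \|y\|, \|z\| \bigr)
\leq N_p\bigl( \|f|_Y\|, \|f|_Z\| \bigr)
= \|f\|.
\qedhere
\]
\end{proof}

Again the integral can be read off. For $p = 1$, the constant functor $\F$,
pointed by the numbers $\mu_X(X)$, satisfies (I)--(IV). The unique map to
it from $(L^1, I)$ sends $I^X_A$ to $\mu_X(A)$, so its component at $X$ is
$\int_X$.

The Hilbert space variant \cite[Proposition~3.11]{Lei} has the same proof.
Let $\cat{H}$ be the category of pointed functors on $\Mop$ that take
values in Hilbert spaces, satisfy (I)--(III) with $p = 2$, and have $v_i
\perp v_j$ whenever $i$ and $j$ are embeddings into the same space with
disjoint images. Clearly $(L^2, I)$ is one of them.

\begin{propn}[Universal property of the functor $L^2$]
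The pair $(L^2, I)$ is initial in $\cat{H}$.
\end{propn}

\begin{proof}
Condition (IV) entered the proof of Theorem~\ref{thm:B} only through the
inequality $\|x\| \leq N_p(\|y\|, \|z\|)$. There, $(Fi)(y)$ is a linear
combination of vectors $v^X_B$ with $B \subseteq Y$, and $(Fj)(z)$ is a
linear combination of vectors $v^X_C$ with $C \subseteq Z$. If $(F,v) \in
\cat{H}$ then these two combinations are orthogonal, so
\[
\|x\|^2 = \|(Fi)(y)\|^2 + \|(Fj)(z)\|^2 \leq \|y\|^2 + \|z\|^2.
\qedhere
\]
\end{proof}

\end{document}
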